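\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\uns}{uns}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Ot}{\widetilde O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\title{The complexity of denoising smooth modulo signals on a graph}
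\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noisy modulo samples can be denoised by placing them on the unit circle and solving a Laplacian regularized least squares problem on a graph with $n$ vertices. This is a nonconvex quadratically constrained quadratic program (QCQP). Its complexity was left open by Cucuringu, Fanuel and Tyagi, who studied relaxations of it instead.

We show that, unless $\mathrm P=\mathrm{NP}$, the best approximation ratio attainable for (QCQP) in polynomial time is $\Theta(\log n)$. The reason is topological. For signals with values in any compact connected Riemannian manifold, a constant ratio is attainable if the manifold is simply connected, and the best ratio is $\Theta(\log n)$ otherwise. On uniform grids of dimension $d\ge2$ we also locate the onset of hardness in the regularization parameter $\gamma$. The semidefinite relaxation solves every instance with $\gamma\le 1/(4d)$, and the problem is NP-hard as soon as $\gamma$ is allowed to exceed this value by any fixed amount.
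\end{abstract}

\section{Introduction}\label{sec:intro}
In phase unwrapping, and in analog to digital converters that reset on overflow, a function $f$ is seen only through the values
\begin{equation}\label{eq:model}
y_i=(f(x_i)+\eta_i)\bmod 1,\qquad i=1,\dots,n,
\end{equation}
where the $\eta_i$ are errors. A common way to recover $f$ is to denoise these values first and to unwrap them afterwards. This paper is about the computational cost of the first step.

\paragraph{Notation.} Let $[n]=\{1,\dots,n\}$, $\iota=\sqrt{-1}$ and $\cC_n=\{g\in\mathbb C^n:|g_i|=1\text{ for all }i\}$. Graphs $G=([n],E)$ are unweighted and connected, with $n\geq2$. Their adjacency, degree and Laplacian matrices are $W$, $D$ and $L=D-W$. Unmarked norms are Euclidean or spectral. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the fixed parameters of a problem, such as its target space or dimension, but never on the instance.

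\subsection{Denoising smooth modulo signals}
Cucuringu and Tyagi \cite{CT} set $z_i=\exp(\iota2\pi y_i)$, join nearby sampling points by the edges of a graph $G$, and estimate the clean phases by solving
\begin{equation}\label{qcqp}\tag{QCQP}
\min_{g\in\cC_n}\ \norm{g-z}^2+\gamma\,g^*Lg .
\end{equation}
Up to a constant, the objective is the energy of a ferromagnetic XY model in the external field $z$. Whether \eqref{qcqp} can be solved in polynomial time is raised in \cite{Tyagi,FT}, and is the reason given there for turning to relaxations. Tyagi \cite{Tyagi} bounds the statistical error of two of them. The simpler one drops the constraint altogether:
\begin{equation}\label{ucqp}\tag{UCQP}
\min_{g\in\mathbb C^n}\ \norm{g-z}^2+\gamma\,g^*Lg .
\end{equation}
Fanuel and Tyagi \cite{FT} study the semidefinite relaxation, which can be written in terms of unit vectors $v_0,\dots,v_n\in\mathbb C^{n+1}$ as
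\begin{equation}\label{sdp}\tag{SDP}
\min\ \sum_i\norm{v_i-z_iv_0}^2+\gamma\sum_{\{i,j\}\in E}\norm{v_i-v_j}^2 .
\end{equation}
They prove that it is tight when the noise and the product of $\gamma$ with the maximum degree are small enough. Further relaxations were proposed for the circle by Condat \cite{Condat}, and for spheres and rotations by Beinert, Bresch and Steidl \cite{BBS}. They are often tight in experiments.

\subsection{Problem setup}\label{subsec:setup}
We allow a general space of values. A \emph{target} is a metric space $(\cM,\dist)$ together with a bi-Lipschitz homeomorphism onto a finite connected simplicial complex $\cK$. Every compact connected Riemannian manifold is a target, by smooth triangulation \cite{Whitehead}. This holds for the geodesic distance and for the chordal distance of any smooth embedding.

The target is fixed. An instance consists of a graph $G$, a rational $\gamma>0$ and data $z\in\cM^n$. Points are specified by rational barycentric coordinates in $\cK$. The task is to minimize
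\begin{equation}\label{eq:F}
F(g)=\sum_{i}\dist(g_i,z_i)^2+\gamma\sum_{\{i,j\}\in E}\dist(g_i,g_j)^2,\qquad g\in\cM^n .
\end{equation}
We denote the minimum by $\OPT$. For \eqref{qcqp}, the complex $\cK$ is a $4$-cycle whose edges are parametrized by $t\mapsto\iota^k(1+\iota t)/(1-\iota t)$, $t\in[0,1]$. Rational points are then those with rational real and imaginary parts. We ask three questions.
\begin{enumerate}[label=\arabic*.]
\item How well can \eqref{qcqp} be approximated in polynomial time?
\item Which property of the target governs the answer?
\item For which $\gamma$ can \eqref{qcqp} be solved when $G$ is a uniform grid?
\end{enumerate}

\subsection{Main results}
\paragraph{Results for general graphs.} The first question has the following answer.

\begin{theorem}\label{thm:circle}
A deterministic polynomial time algorithm finds, for every instance of \eqref{qcqp}, a point $g\in\cC_n$ with $F(g)\lesssim\OPT\cdot\log n$. Conversely, there is $c>0$ such that approximating $\OPT$ within a factor $c\log n$ is NP-hard.
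\end{theorem}

So, unless $\mathrm P=\mathrm{NP}$, every relaxation that can be solved in polynomial time underestimates $\OPT$ by a factor of order $\log n$ on some inputs. The ratio $\log n$ is already attained by solving \eqref{ucqp} and projecting onto the circle from a well chosen centre (Remark~\ref{rem:circle}).

Theorem~\ref{thm:circle} is a case of our main result, which answers the second question.

\begin{theorem}\label{thm:main}
Let $\cM$ be any target.
\begin{enumerate}
\item A deterministic polynomial time algorithm finds $g\in\cM^n$ with $F(g)\lesssim\OPT$ if $\cM$ is simply connected, and with $F(g)\lesssim\OPT\cdot\log n$ otherwise.
\item If $\cM$ is not simply connected, there is $c>0$ such that approximating $\OPT$ within a factor $c\log n$ is NP-hard. This holds even for induced subgraphs of $\Z^3$ with maximum degree $3$ and for $\gamma\le n^2$.
\end{enumerate}
\end{theorem}

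For example, directions in $\mathbb S^2$ and unit quaternions admit a constant ratio. For phases, tori, rotations in $SO(3)$ and lines in $\mathbb{RP}^2$, the best ratio is $\Theta(\log n)$. Part (ii) assumes nothing about the fundamental group except that it is nontrivial.

\paragraph{Results for grids.} Let $G$ be the nearest neighbour graph on $[N]^d$, with $n=N^d$.

\begin{theorem}\label{thm:grid}
Fix $d\ge2$.
\begin{enumerate}
\item If $\gamma\le1/(4d)$, then \eqref{sdp} is tight for every $z\in\cC_n$. The minimizer of \eqref{qcqp} is unique and can be computed to accuracy $\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$.
\item For every $\gamma_0>1/(4d)$ there is $C$ such that computing $\OPT$ to within $n^{-C}$ is NP-hard on instances with $\gamma\le\gamma_0$.
\end{enumerate}
\end{theorem}

For images the threshold is thus $\gamma=1/8$. In (ii), $\gamma$ is part of the input. All three theorems concern worst case data, and are compatible with good performance under random noise.

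\paragraph{Outline of the paper.} Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two parts of Theorem~\ref{thm:main}, and Section~\ref{sec:grid} proves Theorem~\ref{thm:grid}. Section~\ref{sec:disc} compares the results and methods with earlier work.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Simplicial complexes.} We realize $\cK$ as a subcomplex of the standard simplex $\cS$ on its vertex set. Its Euclidean metric and its path metric are bi-Lipschitz equivalent. Such a change of metric alters $F$ by at most a constant factor, so in Theorem~\ref{thm:main} we may take $\cM=\cK$ with either metric. The open stars of the vertices are contractible and cover $\cK$. Hence there is $\delta>0$ such that
\begin{equation}\label{eq:systole}
\text{every loop in $\cK$ of length less than $\delta$ is contractible.}
\end{equation}
We also use relative simplicial approximation.

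\begin{proposition}[\cite{Zeeman}]\label{prop:zeeman}
Let $\cX'$ be a subcomplex of a finite complex $\cX$. If a simplicial map $\cX'\to\cK$ extends continuously to $\cX$, then it has an extension that is simplicial on an iterated barycentric subdivision of $\cX$ relative to $\cX'$.
\end{proposition}

This extension is Lipschitz, and can be evaluated exactly at rational points.

\paragraph{Hard problems.} The PCP theorem \cite{ALMSS} gives $\theta_0>0$ such that it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment falsifies a fraction $\theta_0$ of the clauses. We need a counterpart for linear equations.

\begin{proposition}\label{prop:lin}
For every prime $p$ there are $q,C$ and $\theta>0$ for which the following is NP-hard. Given $m$ affine equations over $\F_p$, each in at most $q$ unknowns, distinguish the case where some assignment violates at most $Cm/\log m$ of them from the case where every assignment violates at least $\theta m$.
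\end{proposition}
\begin{proof}
See Appendix~\ref{app:lin}. For $p=2$ and randomized reductions, a stronger result is in \cite{HKLT}.
\end{proof}

\begin{proposition}\label{prop:ising}
Fix $d\ge2$. Given $J_{kl}\in\{0,\pm1\}$ on the edges of the grid $[M]^d$ and $h_k\in\{0,1\}$ on its vertices, it is NP-hard to compute the minimum over $s\in\{\pm1\}^{[M]^d}$ of
\[
\cH(s)=\sum_{\{k,l\}}J_{kl}s_ks_l+\sum_kh_ks_k .
\]
\end{proposition}
\begin{proof}
Barahona \cite{Barahona} proves this for planar cubic graphs with all coefficients equal to $1$. Draw a subdivision of such a graph in a planar grid of polynomial size \cite{Valiant}. On each path that represents an edge, give one coupling the value $1$ and the others the value $-1$. Keep $h=1$ at the original vertices, and set all other coefficients to zero. Minimizing over the inner spins of a path from $u$ to $v$ leaves $s_us_v$ plus a known constant.
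\end{proof}

\paragraph{An identity for the objective.} Suppose that $w\in\cC_n$ and that $A=\diag(a)-\gamma W$, with $a$ real, satisfies $Aw=z$. On $\cC_n$, the objective of \eqref{qcqp} differs from $g^*Ag-2\real(g^*z)$ by a constant. Completing the square gives
\begin{equation}\label{eq:cert}
F(g)-F(w)=(g-w)^*A(g-w),\qquad g\in\cC_n .
\end{equation}
In the same way, the objective of \eqref{sdp} equals $F(w)+\sum_{i,j}A_{ij}\langle v_i-w_iv_0,\,v_j-w_jv_0\rangle$.

\section{Approximation by rounding}\label{sec:upper}
Give $\cK$ the Euclidean metric, and extend $F$ to the ambient space by the same formula. Its unconstrained minimizer is $u=(I+\gamma L)^{-1}z$, computed coordinate by coordinate. The matrix $(I+\gamma L)^{-1}$ is stochastic. Therefore
\begin{equation}\label{eq:start}
u\in\cS^n\qquad\text{and}\qquad F(u)\le\OPT .
\end{equation}
Let $\cX_j$ be the union of $\cK$ and all faces of $\cS$ of dimension at most $j$. We push $u$ into these sets one dimension at a time, by the projection method of Federer and Fleming \cite{FF}.

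\begin{lemma}\label{lem:push}
Let $j\ge2$. From a rational $u\in\cX_j^n$ one can compute in polynomial time a rational $u'\in\cX_{j-1}^n$ with $F(u')\lesssim F(u)$ if $j\ge3$, and $F(u')\lesssim F(u)\log n$ if $j=2$.
\end{lemma}
\begin{proof}
Let $\tau$ be a face of dimension $j$ that is not in $\cK$. It is a maximal face of $\cX_j$. Call $a\in\tau$ \emph{central} if $a_v\ge1/(2j+2)$ for every vertex $v$ of $\tau$. For central $a$ and $x\in\cX_j\setminus\{a\}$, put
\[
\lambda(x)=\min_{v\in\tau}\frac{x_v}{a_v},\qquad w(x)=x-\lambda(x)a,\qquad P_a(x)=\frac{w(x)}{\norm{w(x)}_1}.
\]
The map $P_a$ sends the relative interior of $\tau$ to its boundary. It fixes all other points of $\cX_j$, since $\lambda$ vanishes there. The map $w$ is Lipschitz, uniformly in $a$. Also $w\ge0$ and $\norm{w}_1=1-\lambda$, so
\[
\norm{x-a}_1=\norm{w(x)-(1-\lambda(x))a}_1\le2\norm{w(x)}_1 .
\]
It follows that
\begin{equation}\label{eq:lip}
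\norm{P_a(x)-P_a(y)}_1\le\frac{2\norm{w(x)-w(y)}_1}{\norm{w(x)}_1}\lesssim\frac{\norm{x-y}}{\norm{x-a}} .
\end{equation}
Write $F(u)=\sum_iF_i$ with $F_i=\norm{u_i-z_i}^2+\frac\gamma2\sum_{i'\sim i}\norm{u_i-u_{i'}}^2$. Since $P_a$ fixes every $z_i$, applying it to all entries of $u$ gives
\begin{equation}\label{eq:Fa}
F(P_a(u))\lesssim\sum_i\norm{u_i-a}^{-2}F_i .
\end{equation}

Take $2n$ central rational points from a lattice, with mutual distances at least $\rho\asymp n^{-1/j}$. Discard those at distance less than $\rho/2$ from some $u_i$. At least $n$ points remain. For $s\ge\rho/2$, a ball of radius $s$ contains $O(ns^j)$ of them. So, for each $i$, the average of $\norm{u_i-a}^{-2}$ over the remaining points is at most a constant times
\[
\sum_{s\ \text{dyadic},\ \rho/2\le s\le4}s^{j-2}.
\]
This sum is $O(1)$ for $j\ge3$ and $O(\log n)$ for $j=2$. Try every remaining $a$, and let $u^\tau$ be the best of the vectors $P_a(u)$. By \eqref{eq:Fa}, it satisfies the required bound.

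Different faces $\tau$ move disjoint sets of entries, so $u'=u+\sum_\tau(u^\tau-u)$ lies in $\cX_{j-1}^n$. This is an affine combination of boundedly many vectors with bounded coefficients. As $\sqrt F$ is the norm of an affine function, $\sqrt{F(u')}\lesssim\sqrt{F(u)}+\sum_\tau\sqrt{F(u^\tau)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Since $\cK$ is connected, its identity map extends over all edges of $\cS$ to a map $\cX_1\to\cK$. If $\cK$ is simply connected, it extends further over all triangles to a map $\cX_2\to\cK$. By Proposition~\ref{prop:zeeman}, we may take this retraction to be piecewise linear. It is Lipschitz and fixes the data, so it increases $F$ by at most a constant factor.

Start from \eqref{eq:start} and apply Lemma~\ref{lem:push} for decreasing $j$. Stop in $\cX_2$ if $\cK$ is simply connected, and in $\cX_1$ otherwise. Then apply the retraction.
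\end{proof}

\begin{remark}\label{rem:circle}
For the circle one can work in the unit disc. Let $u$ solve \eqref{ucqp}. For $|a|\le1/2$, let $P_a(x)$ be the point where the ray from $a$ through $x$ meets the circle. This map also satisfies $|P_a(x)-P_a(y)|\lesssim|x-y|/|x-a|$, so the best of $2n$ centres has ratio $O(\log n)$. The estimator analysed in \cite{Tyagi} is the choice $a=0$.
\end{remark}

\section{Hardness of approximation}\label{sec:lower}
In this section $\cK$ has its path metric, $o$ is a vertex, and $\Gamma=\pi_1(\cK,o)$ is nontrivial. We encode equations in $\Gamma$ by planar grids. A grid whose boundary loop is contractible can be filled with bounded energy. Any other grid contains a vortex, whose energy is logarithmic.

\subsection{Equations in the fundamental group}
Given a finite set $\cA\subset\Gamma$ containing $1$, we consider equations $y_1\cdots y_t=1$. Each letter is an unknown, the inverse of an unknown, or a constant from $\cA$. Shorter words are padded with the constant $1$.

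\begin{lemma}\label{lem:group}
There are $\cA,t,C$ and $\theta>0$ such that, given $m$ such equations, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item[\textup{(Y)}] Some assignment with values in $\cA$ violates at most $Cm/\log m$ equations.
\item[\textup{(N)}] Every assignment with values in $\Gamma$ violates at least $\theta m$ equations.
\end{itemize}
\end{lemma}
\begin{proof}
The group $\Gamma$ is finitely generated, so it has a maximal proper normal subgroup. Let $\phi:\Gamma\to Q$ be the resulting map onto a simple group.

\paragraph{$Q$ is abelian.} Then $Q=\Z/p\Z$ for a prime $p$. Choose $s$ with $\phi(s)=1\bmod p$. Start from Proposition~\ref{prop:lin}. Replace each equation $\sum_ja_jx_j=b$, where $0\le a_j,b<p$, by
\[
y_1^{a_1}\cdots y_q^{a_q}\,s^{-b}\,w^{-p}=1,
\]
with a new unknown $w$ for each equation. Let $\cA=\{s^i:|i|\le qp\}$. Given $x_j\in\{0,\dots,p-1\}$, put $y_j=s^{x_j}$. Whenever the linear equation holds, $w=s^{(\sum a_jx_j-b)/p}$ solves the new one. Conversely, applying $\phi$ turns a satisfied new equation into a satisfied linear one.

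\paragraph{$Q$ is not abelian.} Fix a finite generating set $\Sigma$ of $\Gamma$, and $s_0\in\Sigma$ with $\phi(s_0)\ne1$. Let $\cA$ consist of $1$, the generators and their inverses. Given a 3-CNF formula, introduce an unknown $y_{\lambda,s}$ for each literal $\lambda$ and each $s\in\Sigma$. For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$, introduce unknowns $w_1,w_2,w_3$ and the equations
\[
y_{\lambda_j,s}\,y_{\neg\lambda_j,s}=s,\qquad[y_{\lambda_j,s},y_{\neg\lambda_j,s'}]=1,\qquad[w_j,y_{\neg\lambda_j,s}]=1,\qquad w_1w_2w_3=s_0,
\]
for $j\in[3]$ and $s,s'\in\Sigma$. A satisfying assignment solves all of them. Take $y_{\lambda,s}=s$ for true $\lambda$ and $y_{\lambda,s}=1$ for false $\lambda$. Take $w_j=s_0$ for one true literal of the clause and $w_j=1$ for the other two.

Conversely, take any assignment in $\Gamma$. Let $Q_\lambda\le Q$ be generated by the elements $\phi(y_{\lambda,s})$, and declare a Boolean variable $x$ true when $Q_x=Q$. Suppose that all equations of a clause hold. Then $Q_{\lambda_j}$ and $Q_{\neg\lambda_j}$ commute and generate $Q$, so both are normal. Since $Q$ is simple and not abelian, exactly one of them is $Q$. If $\lambda_j$ is false, then $Q_{\neg\lambda_j}=Q$, so $\phi(w_j)$ is central and hence trivial. As $\phi(s_0)\ne1$, the three literals cannot all be false. Every falsified clause therefore has a violated equation, and the PCP theorem finishes the proof.
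\end{proof}

\subsection{From equations to energies}
A \emph{pinned multigraph} has prescribed values in $\cK$ at some of its vertices. Let $\cD^\star$ be the minimum of
\[
\cD(g)=\sum_{\text{edges }uv}\dist(g_u,g_v)^2
\]
over all $g$ that take the prescribed values.

Take a system from Lemma~\ref{lem:group}. By repeating the equations, we may assume that $m$ is large. For each $a\in\cA$, fix a loop $\ell_a:[0,1]\to\cK$ at $o$ that represents $a$ and runs along edges at constant speed. Build a pinned multigraph as follows.
\begin{enumerate}[label=\arabic*.]
\item For each equation, take a \emph{rectangle}: the grid graph on $\{0,\dots,tm\}\times\{0,\dots,2m\}$. Its lower half consists of $t$ \emph{squares}, one for each letter in order. Give each square coordinates $(x,y)\in\{0,\dots,m\}^2$, reversing $x$ if the letter is the inverse of an unknown.
\item In the square of a constant $a$, pin $(x,y)$ to $\ell_a(x/m)$.
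\item In all squares of the same unknown, identify vertices with equal coordinates. Keep parallel edges.
\item Merge the left, right and top sides of all rectangles, and the vertical sides of all squares, into one vertex pinned to $o$.
\end{enumerate}
The result is connected, and $\cD$ is the sum of the energies of the $m$ rectangles.

\begin{lemma}\label{lem:energy}
In case \textup{(Y)}, $\cD^\star\lesssim m$. In case \textup{(N)}, $\cD^\star\gtrsim m\log m$.
\end{lemma}
\begin{proof}
\emph{Case \textup{(Y)}.} If an unknown has value $a\in\cA$, set $g(x,y)=\ell_a(x/m)$ on its square. Every square then has energy $O(1)$. The values on the boundary of the upper half of a rectangle are samples of a piecewise linear loop. After rescaling by $1/m$, this loop belongs to a fixed finite family.

If the equation holds, the loop is contractible and has a Lipschitz filling by Proposition~\ref{prop:zeeman}. Sampling the filling gives $O(m^2)$ edges of length $O(1/m)$, so the energy is $O(1)$. Otherwise, extend the loop to be constant on rays from the centre of the upper half, with any value at the centre itself. An edge at lattice distance $r$ from the centre has length $O(1/(1+r))$, so the energy is $O(\log m)$. This occurs at most $Cm/\log m$ times.

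\medskip
\emph{Case \textup{(N)}.} Fix $g$. For each unordered pair of points of $\cK$, choose a shortest path between them. Each edge $e=uv$ is thus mapped to a path of length $|e|=\dist(g_u,g_v)$, and each closed walk is mapped to a loop.

Let $0\le s<m$. Row $s$ in the square of an unknown gives a loop at $o$. The classes of these loops form an assignment $\xi_s$ with values in $\Gamma$. Row $s$ in the square of a constant $a$ represents $a$, by \eqref{eq:systole} and since $m$ is large. So row $s$ of a rectangle represents the value of its word under $\xi_s$. This value is nontrivial for at least $\theta m$ rectangles.

Consider such a rectangle and an integer $r$ with $s<r\le m$. The boundary of the part above row $s$ is mapped to a noncontractible loop. Cut this part into cells along the rows and columns whose indices are congruent to $s$ modulo $r$. If every cell had a contractible boundary, the map would extend over the whole part. So some cell has a noncontractible boundary, and its length is at least $\delta$.

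That boundary has at most $4r$ edges. Those with $|e|<\delta/(8r)$ contribute less than $\delta/2$ in total. Edges on the left, right and top sides of the rectangle have length zero. Hence the edges on the cutting lines with $|e|\ge\delta/(8r)$ have total length at least $\delta/2$.

For fixed $r$, the shifts $s=0,\dots,r-1$ use disjoint sets of edges, and so do different rectangles. Writing $\Psi(\lambda)=\sum_{e:|e|\ge\lambda}|e|$, we obtain $\Psi(\delta/(8r))\ge r\theta m\delta/2$. Since $\Psi$ is nonincreasing,
\[
\cD(g)=\int_0^\infty\Psi(\lambda)\,d\lambda\ \ge\ \sum_{r=1}^m\frac\delta8\Big(\frac1r-\frac1{r+1}\Big)\frac{r\theta m\delta}2=\frac{\theta\delta^2m}{16}\sum_{r=1}^m\frac1{r+1}.\qedhere
\]
\end{proof}

\subsection{Removing the pins}
\begin{lemma}\label{lem:embed}
Take a connected pinned multigraph with at least one pin, at most $b$ vertices and at most $b$ edges. In time polynomial in $b$ and the input size, one can construct an instance of \eqref{eq:F} on an induced subgraph of $\Z^3$ of maximum degree $3$, with $\gamma\le n^2$, such that
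\[
\cD^\star\lesssim b^{-5}\,\OPT\lesssim\cD^\star+1 .
\]
\end{lemma}
\begin{proof}
Delete loops, and number the vertices and the edges by elements of $[b]$. Replace a free vertex $v$ by the \emph{cluster} $\{(x,2v,0):0\le x\le2b\}$. For a pinned vertex, prolong this segment to $x=2b^3$ and attach the tooth $\{(x,2v,-y):1\le y\le b^3\}$ at each odd $x$. Every cluster has diameter $O(b^3)$, and pinned clusters have at least $b^6$ vertices.

Replace an edge $e=uv$ by a \emph{wire}. This is the path that rises from $(2e,2u,0)$ to height $b^4$, runs horizontally to $(2e,2v,b^4)$, and descends to $(2e,2v,0)$. Its length is of order $b^4$. Distinct clusters lie in nonadjacent planes, as do distinct wires. The union is therefore a connected induced subgraph of maximum degree $3$. Let $z$ be the prescribed value on each pinned cluster, and $o$ elsewhere. Set $\gamma=b^9$.

Given an admissible $g$ on the multigraph, make it constant on clusters and interpolate along shortest paths on the wires. The edge term of $F$ is $O(b^5\cD(g))$. Only $O(b^5)$ vertices lie outside pinned clusters, so the data term is $O(b^5)$. This proves the second inequality.

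Conversely, let $g\in\cK^n$. For a free vertex $v$, let $g'_v$ be the value of $g$ at any point of its cluster, and put $\epsilon_v=0$. For a pinned vertex, let $g'_v$ be the prescribed value, and let $\epsilon_v$ be its least distance to a value of $g$ on the cluster. Then $\sum_v\epsilon_v^2\le b^{-6}F(g)$. Let $\cD_v$ and $\cD_e$ be the energies of $g$ on a cluster and on a wire. Their total is at most $b^{-9}F(g)$. By the triangle and Cauchy--Schwarz inequalities, each edge $e=uv$ satisfies
\[
\dist(g'_u,g'_v)^2\lesssim\epsilon_u^2+\epsilon_v^2+b^3(\cD_u+\cD_v)+b^4\cD_e .
\]
Each vertex lies in at most $b$ edges. Summing gives $\cD(g')\lesssim b^{-5}F(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Combine Lemmas~\ref{lem:group}, \ref{lem:energy} and~\ref{lem:embed}. We get $\OPT\lesssim b^5m$ in case (Y), and $\OPT\gtrsim b^5m\log m$ in case (N). Since $n$ is polynomial in $m$, we have $\log m\gtrsim\log n$.
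\end{proof}

\section{The threshold on grids}\label{sec:grid}
\subsection{Below the threshold}
\begin{proof}[Proof of Theorem~\ref{thm:grid}(i)]
Let $w$ minimize \eqref{qcqp}. Optimality in the coordinate $i$ gives
\[
z_i+\gamma\sum_{j\sim i}w_j=a_iw_i,\qquad a_i=\Big|z_i+\gamma\sum_{j\sim i}w_j\Big|\ge1-\gamma D_{ii}.
\]
So $A=\diag(a)-\gamma W$ satisfies $Aw=z$ and $A\succeq I-\gamma(D+W)$. The grid is bipartite, so $D+W$ has the same spectrum as $L$. Its largest eigenvalue is $4d\cos^2(\pi/2N)$. Hence $A\succeq N^{-2}I$.

By \eqref{eq:cert} and its vector form, $w$ is the unique minimizer and \eqref{sdp} has value $F(w)$. Moreover, every $\varepsilon$-optimal solution of \eqref{sdp} satisfies $\sum_i\norm{v_i-w_iv_0}^2\le N^2\varepsilon$. The Gram matrix of such a solution is found in the stated time by the ellipsoid method \cite{GLS}, and $w$ is read off from its entries $\langle v_i,v_0\rangle$.
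\end{proof}

\subsection{A defect with two states}\label{subsec:defect}
We turn to part (ii), and may assume $\gamma_0\le2/(7d)$. The plan is to plant defects in the data, each with two nearly optimal states, and to couple them as the spins of Proposition~\ref{prop:ising}. Let $m=M^d$ be the number of spins. We may assume that $m$ is large.

For a configuration $w$ of unit complex numbers and $\gamma\le\gamma_0$, define
\[
s_i=\gamma\sum_{j\sim i}\overline{w_i}w_j,\qquad a_i=\real s_i+\sqrt{1-(\imag s_i)^2},\qquad A(w,\gamma)=\diag(a)-\gamma W .
\]
Here $|s_i|\le4/7$, so $a_i\le2$ and $A$ depends smoothly on $(w,\gamma)$. The vector $z=Aw$ has $|z_i|=|a_i-s_i|=1$. It is therefore a valid input, for which \eqref{eq:cert} holds. We write
\[
\diag(\overline w)\,A(w,\gamma)\diag(w)=H(w,\gamma)+\iota S(w,\gamma),
\]
with $H$ real symmetric and $S$ real antisymmetric.

\paragraph{One defect in $\Z^d$.} Let $\sigma_x=(-1)^{x_1+\dots+x_d}$ on the \emph{patch} $\norm x_\infty\le r$, and $\sigma_x=1$ elsewhere. On $\ell^2(\Z^d)$ we have
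\[
A(\sigma,\gamma)=I-\gamma V,\qquad V=W-\diag\Big(\sum_{j\sim i}\sigma_i\sigma_j\Big)\preceq W+2dI .
\]
The operator $V$ is a finite rank perturbation of $-L\preceq0$. Testing it on the indicator of the patch shows that the top $\mu$ of its spectrum is at least $4d-O(1/r)$. For large $r$, the number $\mu$ is thus an isolated eigenvalue. By the Perron--Frobenius theorem it is simple, with a positive eigenvector. Also $\mu<4d$, because $W$ does not attain its norm $2d$.

Fix $r\ge1$ with $1/\mu\in(1/(4d),\gamma_0)$. Let $e_0$ be the unit vector at the origin. Then $I-V/\mu+e_0e_0^T$ is positive definite and invertible. So there are $c\in(0,1/4]$ and a closed interval $\mathcal I\subset(1/(4d),\gamma_0)$, with $1/\mu$ in its interior, such that
\begin{equation}\label{eq:one}
I-\gamma V+e_0e_0^T\succeq2cI\qquad\text{for all }\gamma\in\mathcal I .
\end{equation}

\paragraph{An array of defects.} Let $R=\lceil C_0\log m\rceil$, where $C_0$ is a large constant. Let $G$ be the grid tiled by $(M+2)^d$ cubes of side $2R+1$. The $m$ inner cubes are called \emph{rooms}, and are indexed by the spins $k$. Colour all cubes alternately with $\omega=1$ and $\omega=\iota$. Define $w^0=\omega\sigma$ on each room, with $\sigma$ centred in the room, and $w^0=\omega$ on each outer cube.

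The principal submatrix of $A(w^0,\gamma)$ on a room is the same matrix $B(\gamma)$ for all rooms. It is invariant under the symmetries of the cube. Neighbours in different cubes have orthogonal phases. So $H(w^0,\gamma)$ is block diagonal over the cubes, with block $\diag(\sigma)B(\gamma)\diag(\sigma)$ on each room. Let $e_k$ be the unit vector at the centre of room $k$.

\begin{lemma}\label{lem:room}
For large $R$ there is $\gamma_1\in\mathcal I$ with the following properties.
\begin{enumerate}
\item The matrices $A^0=A(w^0,\gamma_1)$ and $H^0=H(w^0,\gamma_1)$ each have at most $m$ eigenvalues below $c$.
\item The least eigenvalue of $B(\gamma_1)$ is $0$, with a positive unit eigenvector $\psi$ invariant under the symmetries of the cube.
\item We have $\psi\asymp1$ on the patch, and $\psi_i\asymp\psi_j$ for $i\sim j$. On the boundary of the room, $e^{-CR}\le\psi\le e^{-R/C}$ for a constant $C$.
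\end{enumerate}
\end{lemma}
\begin{proof}
Call a site \emph{plain} if its $\ell_\infty$ distance from every room centre exceeds $r+1$. A plain site has at most $d$ neighbours in other cubes, so
\begin{equation}\label{eq:plain}
a_i-\gamma D_{ii}\ge\sqrt{1-d^2\gamma^2}-d\gamma\ge1/2 .
\end{equation}
Thus $A(w^0,\gamma)\succeq\frac12I$ on vectors supported on plain sites.

Choose a partition of unity $\chi_0^2+\sum_k\chi_k^2=1$ with increments $O(1/R)$. Let $\chi_k$ equal $1$ within distance $R/3$ of the centre of room $k$, and vanish beyond distance $2R/3$. Viewing these functions as diagonal matrices, we have
\[
\Big(A-\sum_{k\ge0}\chi_kA\chi_k\Big)_{ij}=\frac12A_{ij}\sum_{k\ge0}(\chi_k(i)-\chi_k(j))^2 ,
\]
and this matrix has norm $O(R^{-2})$. Together with \eqref{eq:one} and \eqref{eq:plain}, this gives $A(w^0,\gamma)+\sum_ke_ke_k^T\succeq cI$ for all $\gamma\in\mathcal I$. The same bound follows for $H(w^0,\gamma)$. The added matrix has rank $m$, which proves (i) for any choice of $\gamma_1$.

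At the left end of $\mathcal I$, the operator $I-\gamma V$ is bounded below by a positive constant. The same localization then shows $B(\gamma)\succ0$. At the right end, $I-\gamma V$ is negative on some finitely supported vector, and hence so is $B(\gamma)$. Continuity gives $\gamma_1$, and the Perron--Frobenius theorem gives (ii).

Finally, $a_i\psi_i=\gamma_1\sum_{j\sim i}\psi_j$, where the sum is over the room. Since $a_i\le2$ and $\gamma_1>1/(4d)$, we get $\psi_j\le8d\psi_i$ for $j\sim i$. At plain sites, \eqref{eq:plain} gives $\psi_i\le\frac8{15}\max_{j\sim i}\psi_j$. So $\psi$ attains its maximum near the patch and decays exponentially away from it. As $\norm\psi=1$, the maximum is of order $1$, and (iii) follows.
\end{proof}

Let $\psi_k$ be the copy of $\psi$ in room $k$, and let $\phi_k$ be the copy of $\sigma\psi$. The $\phi_k$ are $m$ orthonormal null vectors of $H^0$. By Lemma~\ref{lem:room}(i),
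\begin{equation}\label{eq:gap}
y^TH^0y\ge c\norm y^2\qquad\text{whenever $y$ is orthogonal to all }\phi_k .
\end{equation}
Products and powers of vectors are taken entrywise. Define
\[
\kappa=\tfrac14(\psi_k^2)^TH^0\psi_k^2 ,
\]
which does not depend on $k$. On the patch, $\psi_k^2\asymp1$, while $\phi_k$ takes both signs. So $\psi_k^2$ is at distance $\gtrsim1$ from the span of $\phi_k$, and \eqref{eq:gap} gives $\kappa\asymp1$.

\subsection{Coupling the defects}
Choose a boundary site of the room that has exactly one neighbour outside the room, and at which $\psi$ is within a constant factor of its maximum over the boundary. Lemma~\ref{lem:room}(iii) provides such a site. Let $\beta$ be the value of $\psi$ there. Then $\psi\lesssim\beta$ on and next to the boundary, and
\[
m^{-O(C_0)}\le\beta\le m^{-C_0/C}.
\]
The symbol $\Ot(\cdot)$ will hide factors $m^{C'}$ with $C'$ independent of $C_0$. We take $C_0$ so large that every term $\Ot(\beta^{1/4})$ below tends to zero with growing $m$.

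The instance is obtained from $(w^0,\gamma_1)$ in three steps.
\begin{enumerate}[label=\arabic*.]
\item Let $k,l$ be adjacent rooms. By symmetry, they are joined by an edge $\{i,j\}$ whose ends are images of the chosen site. Let $i$ be the end in the room with $\omega=1$. Replace $w_i^0=1$ by $\exp(-\iota J_{kl}\beta^3/(2\gamma_1))$. Do this for all such pairs, and call the result $w$.
\item Set $\gamma=\gamma_1(1+2\kappa m^2\beta^5)$, which is less than $\gamma_0$. Let $A,H,S$ be the matrices of $(w,\gamma)$.
\item Let $z=Aw$, except that the entry at the centre of room $k$ is multiplied by $e^{-\iota\alpha_k}$. Here $\alpha_k=h_km\beta^{15/2}/(2\psi(0))$, and $\psi(0)$ is the central value of $\psi$.
\end{enumerate}
Both $\norm{A-A^0}$ and $\norm{H-H^0}$ are $\Ot(\beta^3)$.

We compute $H$ on the span of the $\phi_k$. The matrix $H(w^0,\gamma)-I$ is proportional to $\gamma$, except for diagonal entries on the boundaries of the cubes. Since $H^0\phi_k=0$, it follows that
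\[
\phi_k^TH(w^0,\gamma)\phi_l=-2\kappa m^2\beta^5\,\mathbf 1_{k=l}+\Ot(\beta^7).
\]
Step 1 changes $O(1)$ entries per room by $O(\beta^3)$, at sites where $\psi\lesssim\beta$. It therefore adds $b_k\beta^5$ to $\phi_k^TH\phi_k$, for some $|b_k|\lesssim1$. The only entries it creates between rooms are $H_{ij}=\gamma\sin(J_{kl}\beta^3/(2\gamma_1))$ on the chosen edges, where $\phi_k$ and $\phi_l$ equal $\beta$. So, for $t_0=\sum_k\tau_k\phi_k$,
\begin{equation}\label{eq:quad}
t_0^THt_0=\beta^5\Big(\sum_k(b_k-2\kappa m^2)\tau_k^2+\sum_{\{k,l\}}J_{kl}\tau_k\tau_l\Big)+\Ot(\beta^7)\norm\tau^2 .
\end{equation}

The next lemma confines all minimizers to a small neighbourhood of $w$.

\begin{lemma}\label{lem:local}
If $g\in\cC_n$ and $F(g)\le F(w)$, then $\norm{g-w}=\Ot(\beta^{1/4})$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto the complex span of the $\psi_k$. The vector $A^0\psi_k$ vanishes in room $k$, and is supported just outside it with entries $O(\beta)$. Hence $(I-\Pi)A^0(I-\Pi)$ differs from $A^0$ by $\Ot(\beta)$ in norm. By Lemma~\ref{lem:room}(i), it has at most $m$ eigenvalues below $c/2$, and these must be its $m$ zeros. Therefore
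\[
A\succeq\tfrac c2(I-\Pi)-\Ot(\beta)I .
\]
Step 3 changes $F$ by $\Ot(\beta^{15/2})$, and $\norm{g-w}^2\le4n=\Ot(1)$. So \eqref{eq:cert} yields $\norm{(I-\Pi)(g-w)}=\Ot(\beta^{1/2})$.

On the patch of room $k$ we can thus write $g=\omega(\sigma+\zeta_k\psi)+\Ot(\beta^{1/2})$, where $\zeta_k\in\mathbb C$ and $\Pi(g-w)=\omega\zeta_k\psi_k$ on that room. The constraint $|g_i|=1$ gives
\[
2\sigma_i\real\zeta_k+|\zeta_k|^2\psi_i=\Ot(\beta^{1/2}).
\]
Adding this at two sites with opposite signs of $\sigma$ shows that $|\zeta_k|^2=\Ot(\beta^{1/2})$.
\end{proof}

\begin{lemma}\label{lem:value}
As $m\to\infty$,
\[
\frac{\OPT-F(w)}{m^2\beta^{10}}=-\kappa m^3+\sum_kb_k+\min_s\cH(s)+o(1).
\]
\end{lemma}
\begin{proof}
Let $\norm{g-w}=\Ot(\beta^{1/4})$. Write $g=w(1-p+\iota t)$, with $t$ real and $p=1-\sqrt{1-t^2}$. Before Step 3, $z=w$ at the room centres. So \eqref{eq:cert} and Step 3 give
\[
F(g)-F(w)=t^THt+p^THp+2p^TSt+2\sum_k\alpha_k\,e_k^Tt+\Ot(\beta^{15}).
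\]
Decompose $t=t_0+y$, where $t_0=\sum_k\tau_k\phi_k$ and $y$ is orthogonal to all $\phi_k$. Put $T=\norm\tau$ and $Y=\norm y$. Both are $\Ot(\beta^{1/4})$. The four terms are
\begin{align*}
t^THt&=t_0^THt_0+y^TH^0y+\Ot(\beta^3TY)+o(1)Y^2,\\
p^THp&=\kappa\sum_k\tau_k^4+\Ot(\beta^3T^4+T^3Y+T^6)+o(1)Y^2,\\
p^TSt&=\Ot(\beta^3T^3)+o(1)Y^2,\\
2\sum_k\alpha_k\,e_k^Tt&=m\beta^{15/2}\sum_kh_k\tau_k+\Ot(\beta^{15/2}Y).
\end{align*}
The first line uses $H^0t_0=0$. The second uses $\norm{p-t_0^2/2}\lesssim TY+Y^2+T^4$ and the block structure of $H^0$. For the third, note that $S$ is supported on and next to the boundaries of the cubes. There $|t_i|\lesssim\beta T+|y_i|$, and $|p_it_j|\lesssim|t_i|^3+|t_j|^3$.

Define
\[
\Phi(\tau)=\kappa\sum_k\tau_k^4+\beta^5\Big(\sum_k(b_k-2\kappa m^2)\tau_k^2+\sum_{\{k,l\}}J_{kl}\tau_k\tau_l\Big)+m\beta^{15/2}\sum_kh_k\tau_k .
\]
Insert \eqref{eq:quad}, and absorb the terms containing $Y$ by \eqref{eq:gap} and Young's inequality. This gives
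\begin{equation}\label{eq:reduced}
F(g)-F(w)\ge\Phi(\tau)-\Ot(\beta^6T^2+\beta^3T^3+T^6+\beta^{15}).
\end{equation}
When $y=0$, the difference between $F(g)-F(w)$ and $\Phi(\tau)$ is bounded in absolute value by the same error term.

By Lemma~\ref{lem:local}, \eqref{eq:reduced} applies to a minimizer, for which its left side is at most $0$. We have $\sum_k\tau_k^4\ge T^4/m$ and $T^6=\Ot(\beta^{1/2})T^4$. Hence
\[
T^4\le\Ot(\beta^3T^3+\beta^5T^2+\beta^{15/2}T+\beta^{15}),
\]
so $T=\Ot(\beta^{5/2})$. For such $T$, the error in \eqref{eq:reduced} is $\Ot(\beta^{21/2})=o(\beta^{10})$.

Substituting $\tau=m\beta^{5/2}x$, we find
\[
\frac{\Phi(\tau)}{m^2\beta^{10}}=-\kappa m^3+\kappa m^2\sum_k(x_k^2-1)^2+\sum_kb_kx_k^2+\cH(x).
\]
Taking $y=0$ and $x$ a minimizer of $\cH$ on $\{\pm1\}^m$ proves the upper bound in the lemma. For the lower bound, let $s$ be a sign vector of $x$ and let $\varrho=\norm{x-s}$. Then $\sum_k(x_k^2-1)^2\ge\varrho^2$. Replacing $x$ by $s$ changes the last two terms by $O(\sqrt m\varrho+\varrho^2)$. Finally, $\kappa m^2\varrho^2-O(\sqrt m\varrho+\varrho^2)\ge-O(1/m)$.
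\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}(ii)]
Both $n$ and $1/\beta$ are polynomial in $m$, and all the numbers above can be computed to any inverse polynomial accuracy in polynomial time. Indeed, $\gamma_1$ is found by bisection, since for rational $\gamma$ the entries of $B(\gamma)$ lie in a number field of bounded degree. The vector $\psi$ is then determined stably, because the second eigenvalue of $B(\gamma_1)$ is at least $c$. Rounding $z$ and $\gamma$ to a rational instance within $\beta^{20}$ changes $\OPT$ by $\Ot(\beta^{20})$.

By Lemma~\ref{lem:value}, knowing $\OPT$ to within $m^2\beta^{10}/4$ determines the integer $\min_s\cH(s)$. This tolerance is at least $n^{-C}$ for a constant $C$. Proposition~\ref{prop:ising} completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}
\subsection{Related work}
The closest earlier hardness result is due to Cremers and Strekalovskiy \cite{CS}. They show that discretized cyclic regularizers lead to NP-hard problems, in a framework that includes a quadratic regularizer and allows general data terms. Minimizing an arbitrary Hermitian form over $\cC_n$ is also NP-hard \cite{ZH}. Problem \eqref{qcqp} is more rigid than either: its labels are continuous, all its couplings are equal and attractive, and its field has constant modulus. Its version on lattices with a random field is studied numerically in \cite{Agrawal}. We are not aware of an earlier approximation threshold for it, or of an earlier classification of targets.

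Theorem~\ref{thm:grid}(i) is an elementary sharpening of the tightness theorem of \cite{FT}. Its proof works on any graph with $\gamma\norm{D+W}<1$. Part (ii) shows that on grids no polynomial time algorithm covers a larger range of $\gamma$, unless $\mathrm P=\mathrm{NP}$.

Problem \eqref{eq:F} resembles metric labeling \cite{KT} and $0$-extension, for which strong inapproximability is known \cite{CZ}. In those problems the label metric is part of the input. Here it is fixed, and the distances are squared.

\subsection{Origin of the techniques}
Projection from an averaged centre is due to Federer and Fleming \cite{FF}. Hardt and Lin \cite{HL} used the same idea to extend Sobolev maps into manifolds, where simple connectivity is the condition for finite quadratic energy. Section~\ref{sec:upper} is a discrete and algorithmic form of their argument. The logarithmic cost of a vortex is classical \cite{BBH,Jerrard,Sandier}; see \cite{MRV} for general targets.

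Codes and lattices were turned into hard topological optimization problems in \cite{CF,BGM}. Goldmann and Russell \cite{GR} showed that solving systems of equations over a finite group is hard when the group is not abelian. Lemma~\ref{lem:group} provides the gap version that we need, for every nontrivial finitely generated group. Appendix~\ref{app:lin} follows the plan of \cite{HKLT}, which is to keep a PCP construction linear throughout.

\subsection{Future work}
\begin{enumerate}[label=\arabic*.]
\item \emph{Ratios on full grids.} The graphs in Theorem~\ref{thm:main}(ii) are subgraphs of $\Z^3$. We do not know the best ratio on full grids or on planar graphs.
\item \emph{Fixed regularization.} The reduction in Section~\ref{sec:grid} tunes $\gamma$ to the instance. It does not prove hardness for each fixed $\gamma>1/(4d)$.
\item \emph{Constants.} We have not determined the optimal constant in front of $\log n$, or the optimal ratio for spheres.
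\end{enumerate}

\appendix
\section{Proof of Proposition~\ref{prop:lin}}\label{app:lin}
We use three published results. Two functions are $\delta$-close if they differ on at most a fraction $\delta$ of their domain.

\begin{theorem}[\cite{DS}]\label{thm:lc}
A label cover instance is a bipartite multigraph with an alphabet $\Sigma$ and, on each edge $(u,v)$ from left to right, a partial map $\pi_{uv}:\Sigma\to\Sigma$. A labeling $\ell$ satisfies the edge if $\pi_{uv}(\ell_u)=\ell_v$. For instances of size $s$ with $|\Sigma|\le s$, it is NP-hard to distinguish those where some labeling satisfies all edges from those where none satisfies more than a fraction $\log^{-2}s$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 7]{FS}}]\label{thm:ldt}
There is $C$ such that the following holds for every finite field with $|\F|\ge Cd$. Let $f:\F^r\to\F$, and let $f_{x,y}$, for $x,y\in\F^r$, be univariate polynomials of degree at most $d$. If $\mathbb P_{x,y,t}(f_{x,y}(t)\ne f(x+ty))\le\delta\le1/10$, then $f$ is $2\delta$-close to a polynomial of total degree at most $d$.
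\end{theorem}

\begin{theorem}[\cite{BLR}]\label{thm:blr}
If $f:\F_p^k\to\F_p$ and $\mathbb P_{y,y'}(f(y)+f(y')\ne f(y+y'))\le\delta\le1/10$, then $f$ is $2\delta$-close to a linear function.
\end{theorem}

Theorem~\ref{thm:ldt} extends to vector valued $f$ with $4\delta$ in place of $2\delta$, provided $d/|\F|<1/4$. Indeed, each linear combination $\lambda\cdot f$ is $2\delta$-close to a polynomial $P_\lambda$. Distinct polynomials agree on at most a fraction $d/|\F|$ of the points, so $P_\lambda$ is linear in $\lambda$. Write $P_\lambda=\lambda\cdot P$. Averaging over $\lambda$ shows that $f$ is $4\delta$-close to $P$.

A \emph{$(q,k)$-system} has unknown blocks in $\F_p^k$ and a list of tests. Each test is a set of affine equations over $\F_p$ involving at most $q$ blocks. The system is \emph{simple} if each test is a single equation. Let $\uns$ be the least fraction of tests failed by an assignment. One system \emph{simulates} another if their values satisfy $c\cdot\uns_{\rm old}\le\uns_{\rm new}\le\uns_{\rm old}$, with $c=c(q)>0$.

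\begin{lemma}\label{lem:sim}
The following simulations can be constructed deterministically.
\begin{enumerate}
\item Any $(q,k)$-system by a simple $(q,k)$-system, in polynomial time.
\item For large $k$, any simple $(q,k)$-system by a $(2q+3,O(\log^4k))$-system, in polynomial time.
\item Any simple $(q,k)$-system by a $(4q,1)$-system, in time polynomial in its size and $p^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case, every old test is replaced by the same number of new tests. An old assignment will extend to a new one that passes all replacements of the tests it passed. Conversely, a new assignment will be decoded to an old one that passes every test whose replacements fail with frequency less than a constant. These two facts give the simulation.

\paragraph{Proof of (i).} We use the sample space of \cite{AGHP}. Pad each test to $t$ equations $E_0,\dots,E_{t-1}$, and take an extension $\F$ of $\F_p$ with $2t\le|\F|\le2pt$. For each $\alpha,\alpha'\in\F$, form the equation $\sum_i\mathrm{Tr}(\alpha'\alpha^i)E_i$. If the residuals $e_i$ are not all zero, then $\sum_ie_i\alpha^i\ne0$ for at least half of the $\alpha$. So at least a quarter of the new equations fail.

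\paragraph{Proof of (ii).} Let $h$ be the least power of $p$ with $h\ge\log_2k$, and let $r$ be least with $h^r>k$. Then $r\le h$ and $h^r\le hk$. Put $\mathbb H=\F_h\subset\F=\F_{h^3}$ and $d=2h^2$. Identify the $k$ coordinates with distinct nonzero points of $\mathbb H^r$. For $x\in\F_p^k$, let $\widehat x$ be the polynomial of degree less than $h$ in each variable that takes the values $x$ at these points and vanishes on the rest of $\mathbb H^r$. As in \cite{SU}, take $T\in GL_r(\mathbb H)$ that permutes $\mathbb H^r\setminus\{0\}$ in one cycle, namely multiplication by a generator of $\F_{h^r}^\times$.

Consider a test $\sum_{j\le q}\langle a_j,x_j\rangle=b$, and let $e_1$ be the first unit vector. If the test holds, then $P=\sum_j\widehat a_j\widehat x_j-b\,\widehat e_1$ vanishes at $0$ and sums to zero over $\mathbb H^r$. Taking partial sums along the cycle and interpolating gives a polynomial $Q$ with $P=Q\circ T-Q$ on $\mathbb H^r$. Division by the polynomials $X_i^h-X_i$, as in \cite{BS}, then gives
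\begin{equation}\label{eq:sumcheck}
\sum_j\widehat a_j(X)\widehat x_j(X)-b\,\widehat e_1(X)=Q(TX)-Q(X)+\sum_{i\le r}(X_i^h-X_i)R_i(X),
\end{equation}
where $Q,R_1,\dots,R_r$ have total degree at most $d$.

For each old block, the new system has a table $\F^r\to\F$, meant to hold $\widehat x$. For each old test, it has a table $\F^r\to\F^{r+1}$, meant to hold $(Q,R_1,\dots,R_r)$. Each table comes with a line table, which assigns to every $(x,y)\in\F^{2r}$ univariate polynomials of degree at most $d$, one per component. Every table entry is one block, of length $O(rd\log h)=O(\log^4k)$. The tables have polynomial size, since $|\F|^r\le(hk)^3$.

The replacements of a test are indexed by $(x,y,t)\in\F^{2r+1}$. With $X=x+ty$, they check that each of the $q+1$ relevant tables agrees at $X$ with its line table, and that \eqref{eq:sumcheck} holds at $X$ for the tabulated values. These are affine conditions over $\F_p$ on $2q+3$ blocks. The intended tables pass them whenever the old test holds.

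To decode a block, take a polynomial of degree at most $d$ nearest to its table. Evaluate it at the $k$ chosen points, and apply a fixed $\F_p$-linear projection of $\F$ onto $\F_p$. Suppose the replacements of a test fail with frequency less than $\delta=1/(100q)$. By Theorem~\ref{thm:ldt}, its block tables are $2\delta$-close to these polynomials, and its own table is $4\delta$-close to a vector of polynomials. Both $X$ and $TX$ are uniform. So the polynomials satisfy \eqref{eq:sumcheck} on a fraction at least $1-(2q+9)\delta>1/2$ of $\F^r$. Both sides have degree at most $2d<|\F|/2$, so the identity holds everywhere. Summing it over $\mathbb H^r$ cancels the right side. Projecting onto $\F_p$ then shows that the decoded blocks pass the old test.

\paragraph{Proof of (iii).} Replace each block $x$ by a table $f:\F_p^k\to\F_p$, meant to hold $\langle\cdot,x\rangle$, whose entries are the new blocks. For each $y,y'\in\F_p^k$, check that $f_j(y)+f_j(y')=f_j(y+y')$ for all $j\le q$, and that
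\[
\sum_j\big(f_j(y+a_j)-f_j(y)\big)=b .
\]
Decode each table to a nearest linear function $\langle\cdot,x\rangle$. Suppose the checks fail with frequency less than $\delta=1/(10q)$. By Theorem~\ref{thm:blr}, the $j$th summand equals $\langle a_j,x_j\rangle$ for all but a fraction $4\delta$ of the $y$. Since $(4q+1)\delta<1$, the old test holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Take an instance from Theorem~\ref{thm:lc}, with $s$ large. Following \cite{ABSS}, introduce an unknown $x_{u,a}\in\F_p$ for each vertex $u$ and label $a$, and the equations
\begin{equation}\label{eq:abss}
\sum_ax_{u,a}=1\quad\text{for all }u,\qquad\sum_{a:\pi_{uv}(a)=b}x_{u,a}=x_{v,b}\quad\text{for all edges }(u,v)\text{ and labels }b .
\end{equation}
Let $\varepsilon$ be a power of $1/2$ with $\varepsilon\asymp1/\log s$. Embed $\Sigma$ in a field of characteristic $2$ and size between $s$ and $2s$, and fix a subset $U$ of density $\varepsilon$ in this field. For each edge $(u,v)$ and each pair $\alpha,\alpha'$ of field elements, create one test. It consists of all of \eqref{eq:abss}, together with
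\[
x_{u,a}=0\qquad\text{for every label $a$ with }\alpha a+\alpha'\in U .
\]
For random $\alpha,\alpha'$, labels are selected with probability $\varepsilon$, pairwise independently. Putting all unknowns in one block, we obtain a $(1,s^2)$-system.

If a labeling satisfies all edges, its indicator vector fails a fraction $\varepsilon$ of the tests. Now suppose that no labeling satisfies more than a fraction $\log^{-2}s$ of the edges. An assignment that violates \eqref{eq:abss} fails every test. Otherwise, the sets $\mathcal L_u=\{a:x_{u,a}\ne0\}$ are nonempty, and on each edge every label in $\mathcal L_v$ has a preimage in $\mathcal L_u$. Choosing labels at random from these sets shows that the average of $1/|\mathcal L_u|$ over the edges is at most $\log^{-2}s$. Hence $|\mathcal L_u|\ge1/\varepsilon$ for at least half of the edges. For such an edge, the second moment inequality shows that some label of $\mathcal L_u$ is selected with probability at least $1/2$. So $\uns\ge1/4$.

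Apply the parts of Lemma~\ref{lem:sim} in the order (i), (ii), (i), (ii), (i), (iii), (i). Before (iii), the block length is $O((\log\log s)^4)$, so the whole construction takes polynomial time. The result is a list of $m\le s^{O(1)}$ equations, each in a bounded number of unknowns. In the first case $\uns\le\varepsilon\lesssim1/\log m$. In the second, $\uns$ is bounded below by a positive constant.
\end{proof}

\end{document}
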